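\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cusc}{\mathrm{Cu}_{\mathrm{sc}}}
\newcommand{\llpw}{\ll_{\mathrm{pw}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Cuntz semigroups of inverse limit $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

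\begin{abstract}
We characterize the surjections of stable \ca{s} along which the scaled Cuntz semigroup functor preserves all pullbacks, or equivalently all inverse limits of base changes.
This extends the theorem of Antoine, Perera and Thiel on products to a large class of limits, including all surjective sequential inverse limits of \ca{s} of stable rank one.

We also show that a general surjective inverse limit is not preserved, which answers a question of the same authors, and we give a sharp bound for the failure.
As applications, we compute the ideals and quasitraces of every surjective sequential inverse limit, and we prove that pureness and pure infiniteness pass to such limits.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

Products, pullbacks and inverse limits are the basic ways of assembling a \ca{} from its quotients.
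Inverse limits with surjective connecting maps include the algebras of bounded continuous functions on $\sigma$-compact, locally compact spaces, as well as many multiplier algebras.
Brown and Pedersen \cite{BP09} showed that stable rank one and real rank zero pass to such limits, and Phillips \cite{Phi89} obtained a Milnor sequence for the $K$-theory of the associated $\sigma$-\ca{s}.

The Cuntz semigroup is a functor to the category $\Cu$ of Coward, Elliott and Ivanescu \cite{CEI08}, and it preserves inductive limits.
Its behaviour under limits was taken up by Antoine, Perera and Thiel in \cite{APT20}.
They proved that $\Cu$ and its scaled version $\Cusc$ are complete, and that the scaled Cuntz semigroup functor preserves products, and hence ultraproducts.
They observed that examples of Suzuki \cite{Suz17} rule out the same conclusion for arbitrary inverse limits.
In \cite[Question~5.18]{APT20} they asked whether
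\[
\Cu(\varprojlim A_n)\cong\varprojlim\Cu(A_n)
\]
for every sequence of (stable) \ca{s} with \emph{surjective} connecting maps.
We call such a sequence a \emph{tower}, and we write $\Phi$ for the natural map from left to right.

In this paper we answer this question in the negative, identify the connecting maps for which the answer is positive, and determine what remains true in general.

The relevant condition is a lifting property.
Roughly, a surjection is a \emph{$\Cu$-fibration} if, whenever $a\precsim b$ holds upstairs, every witness of this relation in the quotient lifts after an arbitrarily small cut-down of $a$; see Definition~\ref{dfn:fib}.
Every map $B\to 0$ is a $\Cu$-fibration, and so is every surjection from a \ca{} of stable rank one.
Our main result is:

\begin{thm*}[Theorems~\ref{thm:general} and~\ref{thm:converse}]
Let $J$ be a partially ordered set whose elements have finite height, and let $(A_j)_{j\in J}$ be an inverse system of \ca{s} such that each map $A_j\to\varprojlim_{i<j}A_i$ is a $\Cu$-fibration.
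Then
\[
\Cusc\big(\varprojlim_{j}A_j\big)\cong\varprojlim_{j}\Cusc(A_j).
\]
Moreover, for a surjection $\pi$ of stable \ca{s} the following are equivalent:
\begin{enumerate}
\item $\pi$ is a $\Cu$-fibration.
\item $\Cusc$ preserves every pullback along $\pi$.
\item $\Cusc$ preserves the limit of every tower of base changes of $\pi$.
\end{enumerate}
\end{thm*}

For a trivially ordered set $J$ the hypothesis is vacuous, and the first statement is the product theorem \cite[Theorem~5.13]{APT20}, which is used in our proof.
For $J=\NN$ it gives a positive answer to the question for all towers of \ca{s} of stable rank one.
By the second statement, the $\Cu$-fibrations form the largest class of surjections of stable \ca{s} that is closed under base change and for which the answer is positive.

The closest earlier result on pullbacks is due to Antoine, Perera and Santiago \cite[Section~3]{APS11}.
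For a pullback along a surjection $B\to D$ they obtain an order-embedding if $D$ is separable, has stable rank one, and has only ideals with trivial $K_1$.
They obtain surjectivity for certain $C(X)$-algebras.
Their hypothesis makes $B\to D$ a $\Cu$-fibration, so the map is in fact an isomorphism.
If $B$ has stable rank one, then no hypothesis on $K_1$ is needed.
Our use of unitaries to match two subequivalences in a quotient goes back to that paper and to \cite{CES11}.

For arbitrary towers we prove the following.
Here $S$ is the semigroup underlying $\varprojlim\Cusc(A_n)$, which is all of $\varprojlim\Cu(A_n)$ if the $A_n$ are stable.

\begin{thm*}[Theorem~\ref{thm:universal} and Section~\ref{sec:examples}]
Let $(A_n)_n$ be any tower of \ca{s}, with limit $A$, and let $k\geq1$.
\begin{enumerate}
\item If $x,y\in\Cu(A)$ satisfy $\Phi(x)\leq\Phi(y)$, then $kx\leq(k+1)y$.
\item If $z'\ll z$ in $S$, then $kz'\leq\Phi(x)\leq(k+1)z$ for some $x\in\Cu(A)$.
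\end{enumerate}
There is a tower of commutative \ca{s} of stable rank two with elements $x,y$ such that $\Phi(x)=\Phi(y)$ but $kx\nleq ky$ for all $k\geq1$.
There is also a tower of subhomogeneous \ca{s} for which $\Phi$ is not onto $S$.
\end{thm*}

Thus the bound in~(1) is optimal.
No such bound exists for systems indexed by~$\omega_1$, even in stable rank one (Example~\ref{exa:long}).
The first counterexample is an instance of the $\varprojlim^1$ phenomenon familiar from topology, and Theorem~\ref{thm:exact} describes the Cuntz order of every tower in these terms.

As applications, we show that $\Phi$ always identifies ideals and functionals, and that limits of towers of pure (purely infinite) \ca{s} are pure (purely infinite).
This complements the results on extensions in \cite{PTV25} and on continuous functions in \cite{SV26}.
For purely infinite towers, $\Phi$ is again an isomorphism.
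Our characterization concerns classes of connecting maps: an individual tower may be preserved for other reasons, and we do not classify all such towers.

%==========================================================================================
\section{Preliminaries: Limits and embeddings}

\subsection{Limits of scaled Cuntz semigroups}

We follow the notation of \cite{APT20}.

\begin{pgr}
\label{pgr:conventions}
We write $\Her(b)$ for the hereditary subalgebra generated by a positive element~$b$.
Further, $\widetilde{B}$ denotes the forced unitization of $B$, and $U_0(\widetilde{B})$ the identity component of its unitary group.
By R{\o}rdam's lemma \cite[Proposition~2.4]{Ror92}, if $a\precsim b$ and $\eps>0$, then there are $\delta>0$ and $s$ with $(a-\eps)_+=s^*s$ and $ss^*\in\Her((b-\delta)_+)$.

If $A\subseteq B$ is hereditary, then $\Cu(A)$ is an ideal of $\Cu(B)$, with the induced order \cite[Lemma~5.11]{APT20}.
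The scale $\Sigma_A$ consists of those $x\in\Cu(A)$ such that every $x'\ll x$ is dominated by the class of an element of $A_+$, and $\Cusc(A)=(\Cu(A),\Sigma_A)$.
\end{pgr}

\begin{pgr}
\label{pgr:limits}
Let $(A_j)_j$ be a small diagram of \ca{s}.
Its limit $A$ consists of the bounded compatible families, and we write $\rho_j\colon A\to A_j$ for the projections.
Let $Q$ be the monoid of compatible families $(x_j)_j$ with $x_j\in\Cu(A_j)$, with the pointwise order and the pointwise way-below relation $\llpw$.

By \cite[Theorem~3.8]{APT20}, the limit of $(\Cu(A_j))_j$ in $\Cu$ is $L=\tau(Q,\llpw)$.
Its elements are classes of \emph{paths}, that is, of maps $f\colon(-\infty,0]\to Q$ with $f(t')\llpw f(t)$ for $t'<t$ and $f(t)=\sup_{t'<t}f(t')$.
We have $[f]\leq[g]$ if and only if for each $t<0$ there is $s<0$ with $f(t)\leq g(s)$.
For $z=[f]$, we let $z_j$ be the $j$-th coordinate of $f(0)$.
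The maps $z\mapsto z_j$ are $\Cu$-morphisms.

By \cite[Paragraph~4.5]{APT20}, the limit of $(\Cusc(A_j))_j$ in $\Cusc$ is $(S,\Sigma)$, where
\[
\Sigma=\big\{z\in L : z_j\in\Sigma_{A_j}\text{ for all }j\big\},
\]
and $S$ is the ideal of $L$ generated by $\Sigma$.
If every $A_j$ is stable, then $\Sigma=S=L$.
The natural $\Cu$-morphism $\Phi\colon\Cu(A)\to L$ satisfies $\Phi([a])_j=[\rho_j(a)]$ and $\Phi(\Sigma_A)\subseteq\Sigma$.
The functor $\Cusc$ \emph{preserves} the limit if $\Phi$ is an order-isomorphism onto $S$ with $\Phi(\Sigma_A)=\Sigma$.
\end{pgr}

\begin{lma}
\label{lma:order}
Retain the notation from Paragraph~\ref{pgr:limits}.
\begin{enumerate}
\item If $z''\ll z$ in $L$, and $z'\in L$ satisfies $z'_j\leq z''_j$ for all $j$, then $z'\leq z$.
\item We have $\Phi([a])\leq\Phi([b])$ if and only if for every $\eps>0$ there is $\delta>0$ such that $\rho_j((a-\eps)_+)\precsim\rho_j((b-\delta)_+)$ for all $j$.
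\end{enumerate}
\end{lma}
\begin{proof}
(1) Write $z=[f]$ and $z'=[f']$.
Since $z$ is the supremum of the classes of the shifted paths $f(\,\cdot-\eta)$, there is $\eta>0$ with $z''_j\leq f(-\eta)_j$ for all $j$.
Hence $f'(t)\leq f(-\eta)$ for all $t$.

(2) The forward implication holds because $\Phi$ preserves $\ll$ and suprema of increasing sequences.
The converse follows from~(1).
\end{proof}

\subsection{Embeddings of positive elements}

For a hereditary subalgebra $H\subseteq B$, the set $\{v\in B: vv^*\in H\}$ is the closed right ideal generated by $H$.
If $\pi\colon B\to D$ is surjective, then $\pi(H)$ is hereditary, and every contraction $v\in D$ with $vv^*\in\pi(H)$ lifts to a contraction $y$ with $yy^*\in H$.

\begin{dfn}
Let $a\in B_+$, and let $H\subseteq B$ be hereditary.
An \emph{embedding} of $a$ into $H$ is a contraction $v\in B$ such that
\[
v^*va=a\andSep vv^*\in H.
\]
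We denote the set of these by $\Emb(a,H)$.
We call $v,w\in\Emb(a,H)$ \emph{homotopic} if $uva=wa$ for some $u\in U_0(\widetilde{H})$.
\end{dfn}

\begin{pgr}
\label{pgr:basic}
The following facts will be used without further mention.

If $v\in\Emb(a,H)$, then $v\in\Emb(a',H)$ for every positive $a'\in\Her(a)$.
Moreover, $a\in\Her((v^*v-\frac12)_+)$, and thus $a\precsim(vv^*-\frac12)_+$.
If $e\in C^*(a)$ is a positive contraction with $e(a-\eps)_+=(a-\eps)_+$, then $ve\in\Emb((a-\eps)_+,H)$.

Conversely, if $a\precsim b\in H_+$ and $\eps>0$, then $\Emb((a-\eps)_+,H)\neq\emptyset$.
Indeed, write $(a-\frac\eps2)_+=s^*s$ with $ss^*\in H$, and take $v=s\max(s^*s,\frac\eps2)^{-1/2}$.
\end{pgr}

\begin{lma}
\label{lma:rotation}
If $v,w\in\Emb(a,H)$ satisfy $v^*w=0$, then they are homotopic via a unitary of the form $\exp(th)$, where $h=wv^*-vw^*$.
\end{lma}
\begin{proof}
The element $h\in H$ is skew-adjoint, with $hva=wa$ and $hwa=-va$.
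Hence $\exp(th)va=(\cos t)va+(\sin t)wa$ for all real $t$.
\end{proof}

\begin{lma}
\label{lma:correct}
Let $\pi\colon B\to D$ be surjective, let $w\in\Emb(a,H)$, and let $v\in D$ be a contraction with $vv^*\in\pi(H)$ and $v\pi(a)=\pi(wa)$.
Then, for every $\eps>0$, there is $w'\in\Emb((a-\eps)_+,H)$ such that
\[
\pi(w')=v\andSep w'(a-\eps)_+=w(a-\eps)_+.
\]
\end{lma}
\begin{proof}
Set $a':=(a-\eps)_+$.
Choose a positive contraction $e\in C^*(a)$ with $ea'=a'$, and a contractive lift $y$ of $v$ with $yy^*\in H$.
Set
\begin{align*}
w'&:=we+(1-wew^*)^{1/2}y(1-e)^{1/2}\\
&\phantom{:}=\begin{pmatrix}we^{1/2}w^* & (1-wew^*)^{1/2}\end{pmatrix}
\begin{pmatrix}w&0\\0&y\end{pmatrix}
\begin{pmatrix}e^{1/2}\\(1-e)^{1/2}\end{pmatrix}.
\end{align*}
Then $w'$ is a contraction with $w'w'^*\in H$ and $w'a'=wa'$.
Hence $a'(1-w'^*w')a'=0$, and so $w'^*w'a'=a'$.

Put $\bar e:=\pi(e)$.
We have $v\bar e=\pi(w)\bar e$, and the same argument gives $v^*v\bar e=\bar e$.
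Thus $\pi(wew^*)v=v\bar ev^*v=v\bar e$, whence $\pi(1-wew^*)^{1/2}v=v(1-\bar e)^{1/2}$.
It follows that $\pi(w')=v\bar e+v(1-\bar e)=v$.
\end{proof}

\begin{pgr}
\label{pgr:pedersen}
We will use the following theorem of Pedersen and R{\o}rdam \cite{Ped87,Ror88}.
Let $y\in H$ lie in the closure of the invertible elements of $\widetilde{H}$, let $y=U|y|$ be its polar decomposition, and let $\delta>0$.
Then there is a unitary $u\in\widetilde{H}$ with $uf(|y|)=Uf(|y|)$ for every continuous $f$ that vanishes on $[0,\delta]$.

The hypothesis on $y$ is automatic if $H$ has stable rank one.
It is also automatic if $H$ is stable \cite[Lemma~4.3.2]{BRTTW12}.
\end{pgr}

\begin{lma}
\label{lma:unitary}
Let $\pi\colon B\to D$ be surjective with $B$ stable, let $d\precsim d'$ in $D_+$, and let $\eps>0$.
Then there is a unitary $u\in\widetilde{B}$ with $\pi(u)(d-\eps)_+\pi(u)^*\in\Her(d')$.
\end{lma}
\begin{proof}
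Write $(d-\frac\eps2)_+=s^*s$ with $ss^*\in\Her(d')$, and lift $s$ to $y\in B$.
By Paragraph~\ref{pgr:pedersen}, there is a unitary $u\in\widetilde{B}$ with $u(y^*y-\frac\eps2)_+u^*=(yy^*-\frac\eps2)_+$.
Now apply $\pi$.
\end{proof}

%==========================================================================================
\section{Cuntz semigroups of towers}

In this section we show that $\Phi$ is an isomorphism up to a factor $\frac{k+1}{k}$ for every tower; see Theorem~\ref{thm:universal}.
The connecting map from stage $n+1$ to stage $n$ is always denoted by $\varphi_n$.

\subsection{Gluing embeddings}

Throughout this subsection, $(B_n)_{n\geq1}$ is a tower with limit $B$.

\begin{dfn}
Let $a_n\in(B_n)_+$, let $\eps_n>0$, and let $H_n\subseteq B_n$ be hereditary.
We say that $(a_n,\eps_n)_n$ is \emph{descending}, respectively that $(H_n)_n$ is \emph{ascending}, if for all $n$ we have
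\[
\varphi_n(a_{n+1})\in\Her((a_n-\eps_n)_+),\quad\text{respectively}\quad H_n\subseteq\varphi_n(H_{n+1}).
\]
If both hold, we call $(a_n,\eps_n,H_n)_n$ a \emph{gluing problem}.
A \emph{solution} is a contraction $v=(v_n)_n\in B$ with $v_n\in\Emb((a_n-\eps_n)_+,H_n)$ for all $n$.
\end{dfn}

\begin{prp}
\label{prp:glue}
Let $(a_n,\eps_n,H_n)_n$ be a gluing problem, and let $w_n\in\Emb(a_n,H_n)$.
Assume that, for each $n$, the elements $w_n$ and $\varphi_n(w_{n+1})$ are homotopic in $\Emb(\varphi_n(a_{n+1}),\varphi_n(H_{n+1}))$.
Then the problem has a solution.
\end{prp}
\begin{proof}
We construct $v_n\in\Emb((a_n-\eps_n)_+,H_n)$ and $u_n\in U_0(\widetilde{H}_n)$ such that
\[
v_n(a_n-\eps_n)_+=u_nw_n(a_n-\eps_n)_+\andSep\varphi_n(v_{n+1})=v_n.
\]
Start with $v_1=w_1$ and $u_1=1$.
Given $v_n$ and $u_n$, the hypothesis provides $u\in U_0(\varphi_n(H_{n+1})^\sim)$ such that
\[
v_n\varphi_n(a_{n+1})=u_nw_n\varphi_n(a_{n+1})=u_nu\,\varphi_n(w_{n+1}a_{n+1}).
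\]
Lift $u_nu$ to $u_{n+1}\in U_0(\widetilde{H}_{n+1})$.
Applying Lemma~\ref{lma:correct} to $u_{n+1}w_{n+1}$ and $v_n$, we obtain $v_{n+1}$.
\end{proof}

The next result shows that one spare summand is enough to provide the homotopies for any number of other summands.

\begin{prp}
\label{prp:spare}
Let $k\geq1$.
For $i=0,\ldots,k$, let $(a_n,\eps_n,H_n^i)_n$ be gluing problems with $\Emb(a_n,H_n^i)\neq\emptyset$ for all $n$.
Let $G_n\subseteq M_{k+1}(B_n)$ be the hereditary subalgebra generated by $\diag(H_n^0,\ldots,H_n^k)$.
Then the gluing problem
\[
\big(\diag(0,a_n,\ldots,a_n),\ \eps_n,\ G_n\big)_n
\]
has a solution in $M_{k+1}(B)$.
\end{prp}
\begin{proof}
Choose $w_n^i\in\Emb(a_n,H_n^i)$, and set $W_n:=\diag(0,w_n^1,\ldots,w_n^k)$.
Fix $n$, and put $a:=\varphi_n(a_{n+1})$.
For $i=1,\ldots,k$, the elements
\[
w_n^i\otimes e_{ii},\qquad w_n^0\otimes e_{0i},\qquad\varphi_n(w_{n+1}^i)\otimes e_{ii}
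\]
are embeddings of $a\otimes e_{ii}$ into $\varphi_n(G_{n+1})$.
The range of the second is orthogonal to the ranges of the other two.
Two applications of Lemma~\ref{lma:rotation} give $u_i\in U_0(\varphi_n(G_{n+1})^\sim)$ with
\[
u_i(w_n^ia\otimes e_{ii})=\varphi_n(w_{n+1}^i)a\otimes e_{ii},
\]
and such that $u_i-1$ is supported in the rows and columns $0$ and $i$.
Hence $u_k\cdots u_1$ is a homotopy from $W_n$ to $\varphi_n(W_{n+1})$, and Proposition~\ref{prp:glue} applies.
\end{proof}

\begin{pgr}
\label{pgr:associated}
Let $a,b\in B_+$ and $\eps,\delta>0$.
Set $t_n:=2\eps-\eps/n$, and
\[
a_n:=\rho_n((a-t_n)_+),\qquad\eps_n:=t_{n+1}-t_n,\qquad H_n:=\Her\big(\rho_n((b-\delta)_+)\big).
\]
We call this the gluing problem \emph{associated} with $(a,b,\eps,\delta)$.
If it has a solution $v$, then $(a-2\eps)_+\precsim b$.
Indeed, let $g$ be continuous with $g(0)=0$ and $g=1$ on $[\delta,\infty)$.
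Then $v^*v(a-2\eps)_+=(a-2\eps)_+$ and $g(b)v=v$, since both identities hold in every $B_n$.
\end{pgr}

\begin{thm}
\label{thm:exact}
Let $a,b\in B_+$.
Then $a\precsim b$ if and only if for every $\eps>0$ there is $\delta>0$ such that the sets of homotopy classes in
\[
\Emb\big(\rho_n((a-\eps)_+),\ \Her(\rho_n((b-\delta)_+))\big)
\]
have a nonempty inverse limit over $n$.
\end{thm}
\begin{proof}
If $a\precsim b$, then $(a-\eps)_+$ embeds into $\Her((b-\delta)_+)$ for some $\delta$, and the images of this embedding are compatible.
Conversely, representatives of a compatible sequence of classes satisfy the hypothesis of Proposition~\ref{prp:glue} for the problem associated with $(a,b,\eps,\delta)$.
Thus $(a-2\eps)_+\precsim b$ for every $\eps>0$.
\end{proof}

\subsection{The natural map}

\begin{pgr}
\label{pgr:setup}
Let $(A_n)_n$ be a tower with limit $A$, and let $L,S,\Sigma$ be as in Paragraph~\ref{pgr:limits}.
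Set $B_n:=A_n\otimes\KK$ and $B:=\varprojlim B_n$.
We identify $A_n$ with $A_n\otimes e_{11}\subseteq B_n$, and $\Cu(A_n)$ with $\Cu(B_n)$.
Then $A\otimes\KK$ is a hereditary subalgebra of $B$.
Hence $\Cu(A)$ is an ideal of $\Cu(B)$, and the natural map $\Cu(B)\to L$ extends $\Phi$.
We denote this extension by $\Phi$ as well.
\end{pgr}

\begin{lma}
\label{lma:represent}
Let $z'\ll z$ in $L$.
\begin{enumerate}
\item
There is a descending sequence $(a_n,\eps_n)_n$ in $(B_n)_n$ with $z'_n\leq[(a_n-\eps_n)_+]$, and such that $\Emb(a_n,\Her(h))\neq\emptyset$ whenever $h\in(B_n)_+$ satisfies $z_n\leq[h]$.
\item
There are $b_n\in(B_n)_+$ with $z'_n\leq[b_n]\leq z_n$ such that $(\Her(b_n))_n$ is ascending.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Choose $z^1=z,z^2,z^3,\ldots$ in $L$ with $z'\ll z^{n+1}\ll z^n$.
For each $n$, choose $c_n\in(B_n)_+$ and $\eps_n>0$ such that
\[
[c_n]=z^n_n\andSep z^{n+1}_n\leq[(c_n-2\eps_n)_+].
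\]
These conditions are unchanged if $c_n$ is conjugated by a unitary, and they imply $\varphi_n(c_{n+1})\precsim(c_n-2\eps_n)_+$.
Using Lemma~\ref{lma:unitary}, we conjugate $c_2,c_3,\ldots$ in turn to achieve
\[
\varphi_n((c_{n+1}-\eps_{n+1})_+)\in\Her((c_n-2\eps_n)_+).
\]
Then $a_n:=(c_n-\eps_n)_+$ has the desired properties.

(2) Choose $y^0=z',y^1,y^2,\ldots$ in $L$ with $y^n\ll y^{n+1}\ll z$.
Choose $d_n\in(B_n)_+$ and $\delta_n>0$ such that $[d_n]=y^n_n$ and such that $b_n:=(d_n-\delta_n)_+$ satisfies $y^{n-1}_n\leq[b_n]$.
Then $d_n\precsim\varphi_n(b_{n+1})$.
By Lemma~\ref{lma:unitary}, there is a unitary $u\in\widetilde{B}_{n+1}$ with $b_n\in\Her(\varphi_n(u^*b_{n+1}u))$.
Replace $d_{n+1}$ by $u^*d_{n+1}u$, for $n=1,2,\ldots$ in turn.
\end{proof}

\begin{thm}
\label{thm:universal}
Let $(A_n)_n$ be a tower with limit $A$, and let $k\geq1$.
\begin{enumerate}
\item
If $x,y_0,\ldots,y_k\in\Cu(A)$ satisfy $\Phi(x)\leq\Phi(y_i)$ for all $i$, then
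\[
kx\leq y_0+y_1+\ldots+y_k.
\]
\item
If $z'\ll z$ in $S$, then there is $x\in\Cu(A)$ with $kz'\leq\Phi(x)\leq(k+1)z$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: We prove~(1).}
Write $x=[a]$ and $y_i=[b^i]$ with $a,b^i\in(A\otimes\KK)_+$, and let $\eps>0$.
By Lemma~\ref{lma:order}, there is $\delta>0$ such that $\rho_n((a-\frac\eps2)_+)\precsim\rho_n((b^i-\delta)_+)$ for all $n$ and $i$.
Thus Proposition~\ref{prp:spare} applies to the problems associated with $(a,b^i,\eps,\delta)$.
It solves the problem associated with
\[
\big(\diag(0,a,\ldots,a),\ \diag(b^0,\ldots,b^k),\ \eps,\ \delta\big).
\]
By Paragraph~\ref{pgr:associated}, we have $k[(a-2\eps)_+]\leq y_0+\ldots+y_k$ in $\Cu(B)$, and hence in $\Cu(A)$.
Now let $\eps\to0$.

\emph{Step 2: If $z'\ll z$ in $L$, then $kz'\leq\Phi(x)\leq(k+1)z$ for some $x\in\Cu(B)$.}
Choose $z'\ll p\ll q\ll z$.
Apply Lemma~\ref{lma:represent}(1) to $z'\ll p$, and Lemma~\ref{lma:represent}(2) to $p\ll q$.
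Proposition~\ref{prp:spare}, with $H_n^i=\Her(b_n)$ for all $i$, gives $v\in M_{k+1}(B)$ such that
\[
kz'_n\leq[(v_nv_n^*-\tfrac12)_+]\andSep[v_nv_n^*]\leq(k+1)q_n
\]
for all $n$.
By Lemma~\ref{lma:order}(1), the element $x:=[vv^*]$ is as required.

\emph{Step 3: If $z'\ll z\in\Sigma$, then $z'\leq\Phi(y)$ for some $y\in\Cu(A)$.}
Choose $z'\ll p\ll z$, and apply Lemma~\ref{lma:represent}(1) to $z'\ll p$.
Since $p_n\ll z_n\in\Sigma_{A_n}$, we have $\Emb(a_n,A_n)\neq\emptyset$.
Proposition~\ref{prp:spare}, with $k=1$ and $H_n^0=H_n^1=A_n$, gives $v$ with $vv^*\in M_2(A)$.
As in Step~2, we have $z'\leq\Phi([vv^*])$.

\emph{Step 4: We prove~(2).}
Choose $z'\ll z''\ll z$.
Since $\Sigma$ generates $S$, the element $z''$ is dominated by a finite sum of elements that are way-below elements of $\Sigma$.
By Step~3, we have $z''\leq\Phi(y)$ for some $y\in\Cu(A)$.
By Step~2, there is $x\in\Cu(B)$ with $kz'\leq\Phi(x)\leq(k+1)z''$.
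Applying~(1) to the tower $(B_n)_n$, we get $x\leq2(k+1)y$.
Hence $x$ belongs to the ideal $\Cu(A)$.
\end{proof}

%==========================================================================================
\section{\texorpdfstring{$\Cu$}{Cu}-fibrations and preservation of limits}

In this section we prove the main result; see Theorems~\ref{thm:general} and~\ref{thm:converse}.
Given a surjection $\pi\colon B\to D$ and a $^*$-homomorphism $\psi\colon C\to D$, we write
\[
B\oplus_DC:=\{(b,c) : \pi(b)=\psi(c)\}
\]
for the pullback.
The surjection $B\oplus_DC\to C$ is called a \emph{base change} of $\pi$.
Pullbacks along surjections commute with tensoring by $\KK$.

\subsection{Examples and permanence}

\begin{dfn}
\label{dfn:fib}
A surjection $\pi\colon B\to D$ \emph{lifts embeddings} if the following holds.
Whenever $a\in B_+$ and a hereditary $H\subseteq B$ satisfy $\Emb(a,H)\neq\emptyset$, and $\eps>0$, every $v\in\Emb(\pi(a),\pi(H))$ is the image of an element of $\Emb((a-\eps)_+,H)$.

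We call $\pi$ a \emph{$\Cu$-fibration} if $\pi\otimes\mathrm{id}_\KK$ lifts embeddings.
\end{dfn}

If $B$ is stable, then $\pi$ is isomorphic to $\pi\otimes\mathrm{id}_\KK$, and the two notions agree.

\begin{prp}
\label{prp:examples}
A surjection $\pi\colon B\to D$ is a $\Cu$-fibration in each of the following cases:
\begin{enumerate}
\item $B$ has stable rank one.
\item $D$ has stable rank one, and $K_1(I)=0$ for every ideal $I\subseteq D$. This includes the case $D=0$.
\end{enumerate}
\end{prp}
\begin{proof}
We may assume that $B$ is stable.
Let $w\in\Emb(a,H)$ and $v\in\Emb(\pi(a),\pi(H))$.
Set $x:=v\pi(w)^*\in\pi(H)$ and $\xi:=\pi(wa)$.
Then $x\xi=v\pi(a)$ and $|x|\xi=\xi$.
By Lemma~\ref{lma:correct}, applied to $uw$, it suffices to find a unitary $u\in\widetilde{H}$ with $\pi(u)\xi=x\xi$.
Let $g(t):=(2t-1)_+$, so that $g(|x|)\xi=\xi$.

In case~(1), the algebra $H$ has stable rank one.
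Lift $x$ to $y\in H$.
Paragraph~\ref{pgr:pedersen} gives a unitary $u\in\widetilde{H}$ with $u|y|g(|y|)=yg(|y|)$, and then $\pi(u)\xi=x\xi$.

In case~(2), the same argument in $\pi(H)$ gives a unitary $u'\in\pi(H)^\sim$ with $u'\xi=x\xi$.
The algebra $\pi(H)$ has stable rank one and is Morita equivalent to an ideal of $D$, so $K_1(\pi(H))=0$.
By \cite[Theorem~2.10]{Rie87}, we have $u'\in U_0(\pi(H)^\sim)$, and thus $u'$ lifts to a unitary in $\widetilde{H}$.
\end{proof}

\begin{lma}
\label{lma:unit}
Let $\pi\colon B\to D$ be surjective, and let $w\in\Emb(a,H)$ and $v\in\Emb(\pi(a),\pi(H))$.
Then there is a positive contraction $b\in H$ with $a\precsim b$ and $\pi(b)v\pi(a)=v\pi(a)$.
\end{lma}
\begin{proof}
Lift $vv^*$ to a positive contraction $r\in H$, and set
\[
b:=r+(1-r)^{1/2}ww^*(1-r)^{1/2}.
\]
Since $\pi(r)v\pi(a)=v\pi(a)$, the same holds for $b$.
The right ideal $\overline{bB}$ contains $r$ and $(1-r)^{1/2}w$, and therefore $w$.
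Thus $a\precsim ww^*\precsim b$.
\end{proof}

\begin{lma}
\label{lma:pullback}
Let $\pi\colon B\to D$ lift embeddings, and set $P:=B\oplus_DC$.
Let $a=(a_B,a_C)$ and $h=(h_B,h_C)$ be positive elements of $P$ with $\Emb(a_B,\Her(h_B))\neq\emptyset$.
Then, for every $v\in\Emb(a_C,\Her(h_C))$ and $\eps>0$, there is $w\in B$ such that $(w,v)\in\Emb((a-\eps)_+,\Her(h))$.
\end{lma}
\begin{proof}
Lift $\psi(v)\in\Emb(\pi(a_B),\pi(\Her(h_B)))$ to $w\in\Emb((a_B-\eps)_+,\Her(h_B))$.
Then $(w,v)\in P$.
Further, $h^{1/m}(w,v)\to(w,v)$ as $m\to\infty$, since this holds in both coordinates.
\end{proof}

\begin{prp}
\label{prp:permanence}
Base changes and arbitrary products of $\Cu$-fibrations are $\Cu$-fibrations.
\end{prp}
\begin{proof}
For a base change $P\to C$, first tensor with $\KK$.
Let $w\in\Emb(a,H)$ in $P$, and let $v$ embed $a_C$ into the image of $H$.
Choose $h\in H_+$ with $ww^*\in\Her(h)$ and $vv^*\in\Her(h_C)$, and apply Lemma~\ref{lma:pullback}.

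Now let $\pi_j\colon B_j\to D_j$ be $\Cu$-fibrations.
The algebra $B:=(\prod_jB_j)\otimes\KK$ is hereditary in $\prod_j(B_j\otimes\KK)$, and $\pi:=(\prod_j\pi_j)\otimes\mathrm{id}_\KK$ acts coordinatewise.
Let $a\in B_+$ and $H\subseteq B$ satisfy $\Emb(a,H)\neq\emptyset$, let $v\in\Emb(\pi(a),\pi(H))$, and let $\eps>0$.
Take $b$ from Lemma~\ref{lma:unit}.
Choose $\delta\in(0,1)$ with $(a-\eps)_+\precsim(b-\delta)_+$, and a positive contraction $e\in C^*(a)$ that acts as a unit on $(a-\eps)_+$.
Since $\pi(b)v\pi(e)=v\pi(e)$, the element $v\pi(e)$ embeds $\pi((a-2\eps)_+)$ into $\Her(\pi((b-\delta)_+))$.

We can therefore lift the $j$-th coordinate of $v\pi(e)$ to
\[
w_j\in\Emb\big((a_j-3\eps)_+,\Her((b_j-\delta)_+)\big).
\]
Set $w:=(w_j)_j$.
With $g$ as in Paragraph~\ref{pgr:associated}, we have $g(b)w=w$.
Hence $we=g(b)we$ belongs to $B$, and it is an embedding of $a':=(a-3\eps)_+$ into $H$ with $\pi(wea')=v\pi(a')$.
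By Lemma~\ref{lma:correct}, $v$ lifts to $\Emb((a-4\eps)_+,H)$.
\end{proof}

\subsection{Towers, pullbacks and general limits}

\begin{thm}
\label{thm:tower}
The functor $\Cusc$ preserves the limit of every tower $(A_n)_n$ whose connecting maps are $\Cu$-fibrations.
\end{thm}
\begin{proof}
We use the notation from Paragraph~\ref{pgr:setup}.
Every gluing problem $(a_n,\eps_n,H_n)_n$ in $(B_n)_n$ with all $\Emb(a_n,H_n)\neq\emptyset$ has a solution.
Indeed, if $v_n\in\Emb((a_n-\eps_n)_+,H_n)$, then $v_n\in\Emb(\varphi_n(a_{n+1}),\varphi_n(H_{n+1}))$, so $v_n$ lifts to some $v_{n+1}\in\Emb((a_{n+1}-\eps_{n+1})_+,H_{n+1})$.

Using this in place of Proposition~\ref{prp:spare}, the proof of Theorem~\ref{thm:universal} needs no matrix amplification.
Step~1 shows that $\Phi$ is an order-embedding.
Steps~2 and~4 show that for $z'\ll z$ in $S$ there is $x\in\Cu(A)$ with $z'\leq\Phi(x)\leq z$.
Step~3 shows that for $z'\ll z\in\Sigma$ there is $a\in A_+$ with $z'\leq\Phi([a])$.

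Given $z\in S$, write $z=\sup_mz^m$ for a $\ll$-increasing sequence, and choose $x_m$ with $z^m\leq\Phi(x_m)\leq z^{m+1}$.
Then $(x_m)_m$ is increasing, and $x:=\sup_mx_m$ satisfies $\Phi(x)=z$.
If $z\in\Sigma$, then each $x_m$ is dominated by the class of an element of $A_+$, and so $x\in\Sigma_A$.
\end{proof}

\begin{cor}
The functor $\Cusc$ preserves the limit of every tower $(A_n)_n$ of \ca{s} of stable rank one.
If the $A_n$ are also stable, then $\Cu(\varprojlim A_n)\cong\varprojlim\Cu(A_n)$.
\end{cor}

\begin{thm}
\label{thm:pullback}
Let $\pi\colon B\to D$ be a $\Cu$-fibration, let $\psi\colon C\to D$ be any $^*$-homomorphism, and set $P:=B\oplus_DC$.
Then the natural map
\[
\beta\colon\Cu(P)\to Q:=\big\{(x,y)\in\Cu(B)\times\Cu(C) : \Cu(\pi)(x)=\Cu(\psi)(y)\big\}
\]
is an order-isomorphism, and $\Cusc$ preserves this pullback.
\end{thm}
\begin{proof}
We work in the stabilizations, and keep the names $\pi$ and $\psi$.
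By Lemma~\ref{lma:pullback}, $\beta$ is an order-embedding.

\emph{Claim: Let $(x,y)\in Q$, $x'\ll x$ and $y'\ll y$. Then $(x',y')\leq\beta(p)\leq(x,y)$ for some $p\in\Cu(P)$.}
Write $x=[b]$ and $y=[c]$.
Choose $\eps>0$ with $x'\leq[(b-3\eps)_+]$, and then $\delta>0$ such that
\[
y'\leq[(c-2\delta)_+]\andSep\pi((b-\eps)_+)\precsim\psi((c-2\delta)_+).
\]
By Lemma~\ref{lma:unitary}, after conjugating $b$ by a unitary, we may assume that $\psi((c-\delta)_+)\in\pi(H)$, where $H:=\Her(b)$.
Let $g\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$.
Choose an embedding $v$ of $\pi((b-2\eps)_+)$ into $\Her(\psi((c-2\delta)_+))$.
Then $vv^*\leq\psi(g(c))\in\pi(H)$.
Lift $v$ to $w\in\Emb((b-3\eps)_+,H)$, and lift $\psi(g(c))-vv^*$ to $h\in H_+$.
The class $p$ of $(ww^*+h,g(c))$ proves the claim.

Applying the claim to interpolating elements and then cutting down $p$, we can arrange that $(x',y')\leq\beta(p)\llpw(x,y)$.
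By induction, $(x,y)$ is the supremum of an increasing sequence in the image of $\beta$.
Hence $\beta$ is surjective.

Since $\beta$ is an order-isomorphism and suprema in $Q$ are pointwise, $\llpw$ corresponds to the way-below relation of $\Cu(P)$.
Thus $(Q,\llpw)$ is already a $\Cu$-semigroup, and it agrees with $L=\tau(Q,\llpw)$.

Finally, let $a=(a_B,a_C)\in(P\otimes\KK)_+$ satisfy $[a_B]\in\Sigma_B$ and $[a_C]\in\Sigma_C$, and let $\eps>0$.
Then $(a_B-\eps)_+$ embeds into $B\otimes e_{11}$, and there is $v\in\Emb((a_C-\eps)_+,C\otimes e_{11})$.
Lift $\psi(v)$ to $w\in\Emb((a_B-2\eps)_+,B\otimes e_{11})$.
Then $(w,v)$ embeds $(a-2\eps)_+$ into $P\otimes e_{11}$.
Hence $[a]\in\Sigma_P$, and the scales agree.
\end{proof}

\begin{pgr}
Let $J$ be a partially ordered set.
The \emph{height} of $j\in J$ is the supremum of all $n$ for which there is a chain $j_0<\ldots<j_n=j$.
For an inverse system $(A_j)_{j\in J}$, with maps $A_j\to A_i$ for $i\leq j$, set $M_j:=\varprojlim_{i<j}A_i$.
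If $j$ is minimal, then $M_j=0$.
The natural map $A_j\to M_j$ is called the \emph{matching map} at $j$.
\end{pgr}

\begin{thm}
\label{thm:general}
Let $J$ be a partially ordered set whose elements have finite height, and let $(A_j)_{j\in J}$ be an inverse system of \ca{s} whose matching maps are $\Cu$-fibrations.
Then $\Cusc$ preserves its limit.
\end{thm}
\begin{proof}
We use the standard filtration by height from the theory of Reedy diagrams; see \cite[Chapter~5]{Hov99}.
Let $J_n$ be the set of elements of height $n$, and let $X_n$ be the limit of the system restricted to $J_0\cup\ldots\cup J_n$.
In any complete category, $X_0=\prod_{j\in J_0}A_j$, the object $X_n$ is the pullback of
\begin{equation}
\label{eq:reedy}
\prod_{j\in J_n}A_j\longrightarrow\prod_{j\in J_n}M_j\longleftarrow X_{n-1},
\end{equation}
and the whole limit is $\varprojlim_nX_n$.
This applies both to \ca{s} and to $\Cusc$.
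By Proposition~\ref{prp:permanence}, the left map in \eqref{eq:reedy} and its base change $X_n\to X_{n-1}$ are $\Cu$-fibrations.

We first prove the theorem, by induction on $n$, for all systems in which the heights are at most $n$.
The case $n=0$ is \cite[Theorem~5.13]{APT20}.
In the inductive step, the limits $X_{n-1}$ and $M_j$, for $j\in J_n$, are preserved by the induction hypothesis.
The products in \eqref{eq:reedy} are preserved by the case $n=0$, and the pullback is preserved by Theorem~\ref{thm:pullback}.

The general case now follows by applying Theorem~\ref{thm:tower} to the tower $(X_n)_n$.
\end{proof}

\subsection{Necessity of the lifting property}

\begin{pgr}
\label{pgr:E}
Let $\pi\colon B\to D$ be surjective, and let $\psi\colon C\to D$.
Let $E_n$ be the \ca{} of sequences $(c,x_1,x_2,\ldots)$ such that $c\in C$, $x_j\in B$ for $j\leq n$, $x_j\in D$ for $j>n$, and $x_j\to\psi(c)$.
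Applying $\pi$ to $x_{n+1}$ defines a surjection $E_{n+1}\to E_n$.
It is the base change of $\pi$ along the evaluation of $E_n$ at the coordinate $n+1$.

We call $(E_n)_n$ the \emph{tower of $(\pi,\psi)$}.
Its limit $E$ consists of the bounded sequences $(c,x_1,x_2,\ldots)$ with all $x_j\in B$ and $\pi(x_j)\to\psi(c)$.
\end{pgr}

\begin{thm}
\label{thm:converse}
For a surjection $\pi\colon B\to D$ of stable \ca{s}, the following are equivalent:
\begin{enumerate}
\item $\pi$ is a $\Cu$-fibration.
\item $\Cusc$ preserves every pullback along $\pi$.
\item $\Cusc$ preserves the limit of every tower whose connecting maps are base changes of $\pi$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorems~\ref{thm:tower} and~\ref{thm:pullback} and Proposition~\ref{prp:permanence}, (1) implies (2) and~(3).
Conversely, assume (2) or~(3).
The same condition then holds for the amplification $M_2(B)\to M_2(D)$, which is isomorphic to $\pi$ and is also denoted by $\pi$.
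Let $a\in B_+$ and $H$ satisfy $\Emb(a,H)\neq\emptyset$, let $v\in\Emb(\pi(a),\pi(H))$, and let $\eps>0$.
We may assume that $\|a\|\leq1$ and $\eps<1$.

\emph{Step 1: A test pullback.}
Take $b$ from Lemma~\ref{lma:unit}, and set $d:=v\pi(a)v^*$ and $h:=\pi(b)+d\in\pi(H)$.
Since $\pi(b)d=d$, we have
\[
0\leq h\leq2,\qquad\min(h,1)=\pi(b),\qquad(h-1)_+=d.
\]
We also have $dv=v\pi(a)$, and $vv^*$ acts as a unit on $f(h)$ for $f\in C_0((1,2])$.
Set
\[
C:=\big\{F\in M_2(C_0((0,2])) : F_{12},F_{21},F_{22}\in C_0((1,2])\big\}.
\]
With $V:=\diag(1,v)$, the formula $\psi(F):=V^*F(h)V$ defines a $^*$-homomorphism $\psi\colon C\to M_2(D)$, because $VV^*F(h)=F(h)$.
The pullback $P:=M_2(B)\oplus_{M_2(D)}C$ contains the positive elements
\[
\alpha:=\big(\diag(0,a),\ \diag(0,(t-1)_+)\big),\qquad
\gamma:=\big(\diag(b,0),\ \diag(\min(t,1),0)\big).
\]
In each of the two coordinates, $\alpha$ is Cuntz subequivalent to $\gamma$.

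\emph{Step 2: We have $\alpha\precsim\gamma$ in $P$.}
Under~(2), this follows from Lemma~\ref{lma:order}(2).
Under~(3), let $(E_n)_n$ be the tower of $(\pi,\psi)$, and define $\iota\colon P\to E$ by $\iota(x,c):=(c,x,x,\ldots)$.
Each map $\rho_n\circ\iota$ factors through $M_2(B)\oplus C$.
Hence $\Phi([\iota(\alpha)])\leq\Phi([\iota(\gamma)])$ by Lemma~\ref{lma:order}(2), and so $\iota(\alpha)\precsim\iota(\gamma)$ in $E$.

Given $\eta>0$, choose $r=(c,x_1,x_2,\ldots)\in E$ with $\|r^*\iota(\gamma)r-\iota(\alpha)\|<\eta$.
Since $\pi(x_j)\to\psi(c)$, there are $x_j'$ with $\pi(x_j')=\psi(c)$ and $\|x_j'-x_j\|\to0$.
For large $j$, the element $r':=(x_j',c)\in P$ satisfies $\|r'^*\gamma r'-\alpha\|<\eta$.

\emph{Step 3: We lift $v$.}
Set $a':=(a-\eps)_+$.
By Step~2, there is $(W,G)\in\Emb((\alpha-\eps)_+,\Her(\gamma))$.
The second rows of $W$ and $G$ vanish.
Their upper right entries $w$ and $g$ therefore satisfy
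\[
w\in\Emb(a',H),\qquad|g|=1\text{ on }[1+\eps,2],\qquad\pi(w)=g(h)v.
\]
Choose a real-valued $\theta\in C_0((0,2])$ with $g=e^{i\theta}$ on $[1+\eps,2]$, and lift $\theta(h)$ to a self-adjoint $s\in H$.
Using that $v\pi(a')=(h-1-\eps)_+v$, we get
\[
\pi(e^{-is}wa')=e^{-i\theta(h)}g(h)(h-1-\eps)_+v=v\pi(a').
\]
By Lemma~\ref{lma:correct}, $v$ lifts to $\Emb((a-2\eps)_+,H)$.
\end{proof}

%==========================================================================================
\section{Counterexamples}
\label{sec:examples}

In this section we show that $\Phi$ need be neither injective nor surjective, and that Theorem~\ref{thm:universal} fails for uncountable systems.
By Paragraph~\ref{pgr:setup} and Theorem~\ref{thm:universal}(1), the first two examples remain counterexamples when all algebras are stabilized.

\begin{exa}
\label{exa:injective}
Let $\mathbb{D}$ be the closed unit disc, with boundary $\mathbb{T}$.
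Let $(E_n)_n$ be the tower of the restriction map $C(\mathbb{D})\to C(\mathbb{T})$ and the unital map $\CC\to C(\mathbb{T})$.
Each $E_n$ is unital, separable and commutative with two-dimensional spectrum, and so has stable rank two.
Then there is a projection $q\in M_2(E)$ such that
\[
\Phi([1])=\Phi([q]),\qquad\text{but}\qquad k[1]\nleq k[q]\quad\text{for all }k\geq1.
\]
\end{exa}
\begin{proof}
Define a column $\xi$ over $C(\mathbb{D})$ by $\xi(\zeta):=(\zeta,\sqrt{1-|\zeta|^2})^T$.
The projection $\xi\xi^*$ equals $e_{11}$ on $\mathbb{T}$, so $q:=(e_{11},\xi\xi^*,\xi\xi^*,\ldots)$ belongs to $M_2(E)$.
We have $\rho_n(q)\sim1$, using $\xi$ in the coordinates $1,\ldots,n$ and the constant column $(1,0)^T$ in all others.
By Lemma~\ref{lma:order}, $\Phi([1])=\Phi([q])$.

Assume that $k[1]\leq k[q]$.
Then there is a $2k\times k$ matrix $(c,W_1,W_2,\ldots)$ over $E$ that is an isometry with range below $q\otimes1_k$.
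We have $W_j=(\xi\otimes1_k)U_j$ for continuous maps $U_j\colon\mathbb{D}\to U(k)$.
On $\mathbb{T}$, the upper $k\times k$ block of $W_j$ is $\zeta U_j(\zeta)$, whose determinant has winding number $k$.
But these unitaries converge uniformly to a constant as $j\to\infty$, a contradiction.
\end{proof}

The same argument applies after tensoring each $E_n$ with the Jiang--Su algebra $\mathcal{Z}$, with classes in $K_1(C(\mathbb{T})\otimes\mathcal{Z})\cong\mathbb{Z}$ in place of winding numbers.
Thus $\Phi$ also fails to be injective for some towers of $\mathcal{Z}$-stable \ca{s}.

\begin{exa}
\label{exa:surjective}
There is a tower $(A_n)_n$ of separable, unital, subhomogeneous \ca{s} and an element $z\in\Sigma$ that is not in the image of $\Phi$.
\end{exa}
\begin{proof}
Set $D:=M_3(C(S^5))$, and consider the projections $e:=e_{11}$ and $f(\xi):=\xi\xi^*$, for $\xi\in S^5\subseteq\CC^3$.
They are Murray--von Neumann equivalent.
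Their complements are not.
Indeed, otherwise the fibration $U(3)\to S^5$ would have a section, which is impossible since $\pi_4(U(2))=\mathbb{Z}/2$ and $\pi_4(U(3))=0$.

Let $\psi,\psi'\colon\CC^2\to D$ be the unital maps with $\psi(1,0)=e$ and $\psi'(1,0)=f$.
Set
\[
B:=\big\{x\in C([0,1],D) : x(0)\in\psi'(\CC^2)\big\},
\]
let $\pi\colon B\to D$ be the evaluation at $1$, and let $(E_n)_n$ be the tower of $(\pi,\psi)$.
Let $p_n\in E_n$ be the projection $((1,0),f,\ldots,f,e,e,\ldots)$, with $n$ copies of $f$.
Then $\varphi_n(p_{n+1})\sim p_n$.

\emph{Claim: There are no projections $p\leq q$ in $\varprojlim(E_n\otimes\KK)$ with $[\rho_n(p)]=[p_n]$ and $[\rho_n(q)]=[1]$ for all $n$.}
Otherwise, write $q-p=(c,r_1,r_2,\ldots)$.
Then $c$ and each $r_j(0)$, viewed in $\CC^2\otimes\KK$, have ranks $(0,1)$.
Hence $r_j(1)\sim r_j(0)\sim1-f$ in $D\otimes\KK$ for all $j$.
On the other hand, $r_j(1)$ converges to $\psi(c)\sim1-e$.
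This contradiction proves the claim.

Set $A_n:=C(\{1,2,\ldots,\infty\},E_n)$.
For $m\geq0$, consider the projection in $A_n$ that equals $1$ at the points $1,\ldots,m$ and $p_n$ elsewhere.
The classes of these projections are compatible in $n$, so they define a constant path, and hence a compact element $z^m\in\Sigma$.
The sequence $(z^m)_m$ is increasing.
Set $z:=\sup_mz^m$, and assume that $z=\Phi([a])$.
Choose successively $\eps>0$, $m$, and $\delta\in(0,\eps)$ such that
\[
z^0\leq\Phi([(a-2\eps)_+]),\qquad\Phi([(a-\eps)_+])\leq z^m,\qquad z^{m+1}\leq\Phi([(a-\delta)_+]).
\]
Let $b=(b_n)_n\in\varprojlim(E_n\otimes\KK)$ be the value of $a$ at the point $m+1$.
Then
\[
[(b_n-2\eps)_+]=[(b_n-\eps)_+]=[p_n]\andSep[(b_n-\delta)_+]=[b_n]=[1]
\]
for all $n$.
The irreducible representations of $E_n$ are finite-dimensional.
Comparing ranks in them, we see that the spectrum of $b$ avoids $(0,\delta)$ and $(\eps,2\eps)$.
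The spectral projections of $b$ for $[2\eps,\infty)$ and $[\delta,\infty)$ now contradict the claim.
\end{proof}

\begin{exa}
\label{exa:long}
There is an inverse system indexed by $\omega_1$, with surjective connecting maps and all algebras isomorphic to $M_2(C([0,1]))$, whose limit contains projections $p$ and $q$ with $\Phi([p])=\Phi([q])$ but $[p]\nleq m[q]$ for all $m$.
\end{exa}
\begin{proof}
Let $R$ be the closed long ray, with some smooth structure.
Its tangent bundle is nontrivial \cite{Mor69}, since $R$ is not metrizable.
Describe this bundle by a positive cocycle $(g_{jl})$ for a cover by bounded intervals.
Let $\mathcal{L}$ be the Hermitian line bundle with cocycle $\exp(i\log g_{jl})$.

If $\mathcal{L}$ were trivial, there would be continuous real functions $h_j$ such that $\log g_{jl}-h_j+h_l$ is a locally constant cocycle.
As $R$ is simply connected, this cocycle would be a coboundary, and then so would $(g_{jl})$.
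Thus $\mathcal{L}$ is nontrivial.
It is trivial on each compact interval $[0,\alpha]$, and is therefore nontrivial on each tail of $R$.
Every continuous real function on $R$ is eventually constant.
Applying this to the norm, we see that every section of $\mathcal{L}$ is eventually zero.

For $0<\alpha<\omega_1$, let $A_\alpha$ be the algebra of sections of $\mathrm{End}(\CC\oplus\mathcal{L})$ over $[0,\alpha]$.
The limit consists of the bounded sections over $R$.
The projections $p$ and $q$ onto $\CC$ and $\mathcal{L}$ are equivalent in each $A_\alpha$, so $\Phi([p])=\Phi([q])$.
An inequality $[p]\leq m[q]$ would give $m$ sections of $\mathcal{L}$ without a common zero, which is impossible.
\end{proof}

%==========================================================================================
\section{Applications}

Throughout this section, $(A_n)_n$ is a tower with limit $A$, and we use the notation from Paragraph~\ref{pgr:setup}.

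\subsection{Ideals and quasitraces}

A \emph{functional} on a $\Cu$-semigroup is a map to $[0,\infty]$ that preserves zero, addition, order, and suprema of increasing sequences.
The functionals on $\Cu(A)$ correspond to the lower semicontinuous $2$-quasitraces on $A$ \cite[Proposition~4.2]{ERS11}.
The ideals of a $\Cu$-semigroup are the kernels of its $\{0,\infty\}$-valued functionals.

\begin{thm}
The map $\lambda\mapsto\lambda\circ\Phi$ is a bijection from the functionals on $S$ to the functionals on $\Cu(A)$.
The map $I\mapsto\Phi^{-1}(I)$ is a bijection from the ideals of $S$ to the ideals of $\Cu(A)$.
\end{thm}
\begin{proof}
For a functional $\mu$ on $\Cu(A)$ and $z\in S$, set
\[
\bar\mu(z):=\sup\big\{\tfrac1m\mu(x) : m\geq1,\ x\in\Cu(A),\ \Phi(x)\leq mz\big\}.
\]
By Theorem~\ref{thm:universal}(1), $\Phi(x)\leq\Phi(y)$ implies $\mu(x)\leq\mu(y)$.
Hence $\bar\mu\circ\Phi=\mu$.
By Theorem~\ref{thm:universal}(2), every functional $\lambda$ on $S$ satisfies $\overline{\lambda\circ\Phi}=\lambda$.
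It remains to check that $\bar\mu$ is a functional.

It is order-preserving, and it preserves suprema because $\Phi$ preserves $\ll$.
It is superadditive, since $\Phi(x)\leq mz$ and $\Phi(y)\leq lw$ imply $\Phi(lx+my)\leq lm(z+w)$.
To see that it is subadditive, let $\Phi(x)\leq m(z+w)$ and $x'\ll x$.
Choose $z'\ll z$ and $w'\ll w$ with $\Phi(x')\leq m(z'+w')$.
Given $k$, choose $y_1,y_2$ with $kz'\leq\Phi(y_1)\leq(k+1)z$ and $kw'\leq\Phi(y_2)\leq(k+1)w$.
Then
\[
k\mu(x')\leq m\big(\mu(y_1)+\mu(y_2)\big)\leq m(k+1)\big(\bar\mu(z)+\bar\mu(w)\big).
\]
Let $k\to\infty$, and take the supremum over $x'$.

The statement about ideals follows, since $\bar\mu$ is $\{0,\infty\}$-valued if and only if $\mu$ is.
\end{proof}

\subsection{Pureness and pure infiniteness}

A $\Cu$-semigroup is \emph{almost unperforated} if $(k+1)x\leq ky$ implies $x\leq y$.
The use of a square-zero element in the next proof is a concrete form of an idea from \cite[Lemma~2.2]{TV23}.

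\begin{prp}
\label{prp:five}
Assume that each $\Cu(A_n)$ is almost unperforated.
If $x,y\in\Cu(A)$ satisfy $5\Phi(x)\leq\Phi(y)$, then $x\leq y$.
\end{prp}
\begin{proof}
Write $x=[a]$ and $y=[b]$, let $\eps>0$, and set $x_n:=[\rho_n((a-\frac\eps3)_+)]$.
Choose $\delta>0$ such that $b_n:=\rho_n((b-\delta)_+)$ satisfies $5x_n\leq[b_n]$ for all $n$.
It suffices to solve the problem $(a_n,\eps_n,H_n)_n$ associated with $(a,b,\eps,\delta)$.

We first note that if $c\in(B_n)_+$ satisfies $2x_n\leq[c]$, then there are $w,w'\in\Emb(a_n,\Her(c))$ with $w^*w'=0$.
Indeed, put $a':=\rho_n((a-\frac{2\eps}3)_+)$, and embed $\diag(a',a')$ into $\Her(\diag(c,0))$ by a matrix with first row $(r,r')$.
Then take $w=re$ and $w'=r'e$, where $e\in C^*(a')$ is a positive contraction with $ea_n=a_n$.

We construct such pairs $w_n,w_n'\in\Emb(a_n,H_n)$ inductively, starting with any pair for $n=1$.
Given $w_n$ and $w_n'$, the element $s:=w_n'w_n^*\in H_n$ has square zero.
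By \cite{AP77}, it lifts to $r\in H_{n+1}$ with $r^2=0$.
Set
\[
c:=(1-r^*r)b_{n+1}(1-r^*r)\in H_{n+1}.
\]
Then $[b_{n+1}]\leq[c]+[r^*r]$.
Further, $rr^*\in\Her(c)$, since $(1-r^*r)r=r$ and $r\in H_{n+1}$.
Thus $5x_{n+1}\leq2[c]$, so $5(2x_{n+1})\leq4[c]$, and therefore $2x_{n+1}\leq[c]$.
Choose the pair $w_{n+1},w_{n+1}'$ in $\Emb(a_{n+1},\Her(c))$.

Since $s^*sw_na_n=w_na_n$, we have $\varphi_n(c)w_na_n=0$, and so $\varphi_n(w_{n+1})^*w_na_n=0$.
Let $e\in C^*(a_n)$ be a positive contraction that acts as a unit on $\varphi_n(a_{n+1})$.
Applying Lemma~\ref{lma:rotation} to $w_ne$ and $\varphi_n(w_{n+1})$, we see that $w_n$ and $\varphi_n(w_{n+1})$ are homotopic as embeddings of $\varphi_n(a_{n+1})$.
Now Proposition~\ref{prp:glue} gives a solution.
\end{proof}

A \ca{} is purely infinite if and only if $2x=x$ for all $x$ in its Cuntz semigroup; see \cite[Theorems~4.16 and~4.23]{KR00}.

\begin{thm}
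If each $A_n$ is purely infinite, then so is $A$, and $\Cusc$ preserves the limit.
\end{thm}
\begin{proof}
Each $\Cu(A_n)$ is almost unperforated, and $2z=z$ for all $z\in L$.
For $x\in\Cu(A)$ we get $5\Phi(2x)=\Phi(x)$, and hence $2x\leq x$ by Proposition~\ref{prp:five}.
Theorem~\ref{thm:universal} with $k=1$ now shows that $\Phi$ is an order-embedding, and that for $z'\ll z$ in $S$ there is $x$ with $z'\leq\Phi(x)\leq z$.
As in the proof of Theorem~\ref{thm:tower}, $\Phi$ is onto $S$.
Finally, $\Sigma_A=\Cu(A)$ by pure infiniteness, whence $\Sigma=S=\Phi(\Sigma_A)$.
\end{proof}

\begin{pgr}
\label{pgr:pure}
A $\Cu$-semigroup has \emph{$m$-comparison} if $x\leq y_0+\ldots+y_m$ whenever for each $i$ there is $k$ with $(k+1)x\leq ky_i$.
It is \emph{$l$-almost divisible} if for $x'\ll x$ and $k\geq1$ there is $y$ with $ky\leq x$ and $x'\leq(k+1)(l+1)y$.
A \ca{} is \emph{pure} if its Cuntz semigroup has these properties for $m=l=0$.
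By a theorem of Antoine, Perera, Thiel and Vilalta \cite[Theorem~5.7]{APTV24}, it suffices that they hold for some $m$ and $l$.

By \cite[Theorem~7.3.8]{APT18}, the Cuntz semigroup of a pure \ca{} is a semimodule over $\Cu(\mathcal{Z})=\NN\sqcup(0,\infty]$.
In particular, there are products $\lambda\cdot x$ for real $\lambda>0$.
They are additive and order-preserving in each variable, and they preserve suprema of increasing sequences in each variable.
We have $\lambda'\cdot x'\ll\lambda\cdot x$ if $\lambda'<\lambda$ and $x'\ll x$.
For $p\in\NN$, we have $\lambda\cdot x\leq px$ if $\lambda\leq p$, and $px\leq\lambda\cdot x$ if $p<\lambda$.

Every $\Cu$-morphism $\chi$ between such semigroups preserves these products.
Indeed, given $\lambda'<\lambda$, choose integers $m,p$ with $(m+1)\lambda'\leq p<m\lambda$.
Then
\[
(m+1)\chi(\lambda'\cdot x)\leq p\chi(x)\leq m(\lambda\cdot\chi(x)),
\]
so $\chi(\lambda'\cdot x)\leq\lambda\cdot\chi(x)$.
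Likewise $\lambda'\cdot\chi(x)\leq\chi(\lambda\cdot x)$.
Now let $\lambda'$ increase to $\lambda$.
\end{pgr}

\begin{thm}
If each $A_n$ is pure, then $A$ is pure.
\end{thm}
\begin{proof}
The semigroup $L$ is almost unperforated.
Indeed, if $(k+1)z\leq kw$ and $z'\ll z$, then $(k+1)z'\leq kw'$ for some $w'\ll w$.
Hence $z'_n\leq w'_n$ for all $n$, and $z'\leq w$ by Lemma~\ref{lma:order}(1).
It follows from Theorem~\ref{thm:universal}(1), with $k=1$, that $\Cu(A)$ has $1$-comparison.

Next, let $x'\ll x$ in $\Cu(A)$, and let $k\geq1$.
Write $\Phi(x)=[f]$.
By Paragraph~\ref{pgr:pure}, the map $t\mapsto\frac{e^t}{10k}\cdot f(t)$, defined coordinatewise, is a path in $Q$.
Its class $w$ satisfies
\[
10kw\leq\Phi(x)\leq11kw,
\]
and in particular $w\in S$.
Choose $w'\ll w$ with $\Phi(x')\leq11kw'$.
By Theorem~\ref{thm:universal}(2), there is $y\in\Cu(A)$ with $w'\leq\Phi(y)\leq2w$.
Then $5\Phi(ky)\leq\Phi(x)$, so $ky\leq x$ by Proposition~\ref{prp:five}.
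Further, $\Phi(x')\leq\Phi(11ky)$, so $x'\leq22ky$ by Theorem~\ref{thm:universal}(1).
Thus $\Cu(A)$ is $21$-almost divisible, and $A$ is pure by Paragraph~\ref{pgr:pure}.
\end{proof}

%==========================================================================================
\begin{thebibliography}{BRT$^+$12}

\bibitem[AP77]{AP77}
C.~A. Akemann and G.~K. Pedersen, Ideal perturbations of elements in $C^*$-algebras, \emph{Math. Scand.} \textbf{41} (1977), 117--139.

\bibitem[APS11]{APS11}
R.~Antoine, F.~Perera, and L.~Santiago, Pullbacks, $C(X)$-algebras, and their Cuntz semigroup, \emph{J. Funct. Anal.} \textbf{260} (2011), 2844--2880.

\bibitem[APT18]{APT18}
R.~Antoine, F.~Perera, and H.~Thiel, Tensor products and regularity properties of Cuntz semigroups, \emph{Mem. Amer. Math. Soc.} \textbf{251} (2018), no.~1199.

\bibitem[APT20]{APT20}
R.~Antoine, F.~Perera, and H.~Thiel, Cuntz semigroups of ultraproduct $C^*$-algebras, \emph{J. Lond. Math. Soc. (2)} \textbf{102} (2020), 994--1029; arXiv:1905.03208.

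\bibitem[APTV24]{APTV24}
R.~Antoine, F.~Perera, H.~Thiel, and E.~Vilalta, Pure $C^*$-algebras, arXiv:2406.11052.

\bibitem[BRT$^+$12]{BRTTW12}
B.~Blackadar, L.~Robert, A.~Tikuisis, A.~S. Toms, and W.~Winter, An algebraic approach to the radius of comparison, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3657--3674.

\bibitem[BP09]{BP09}
L.~G. Brown and G.~K. Pedersen, Limits and $C^*$-algebras of low rank or dimension, \emph{J. Operator Theory} \textbf{61} (2009), 381--417.

\bibitem[CES11]{CES11}
A.~Ciuperca, G.~A. Elliott, and L.~Santiago, On inductive limits of type-I $C^*$-algebras with one-dimensional spectrum, \emph{Int. Math. Res. Not.} (2011), 2577--2615.

\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu, The Cuntz semigroup as an invariant for $C^*$-algebras, \emph{J. Reine Angew. Math.} \textbf{623} (2008), 161--193.

\bibitem[ERS11]{ERS11}
G.~A. Elliott, L.~Robert, and L.~Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, \emph{Amer. J. Math.} \textbf{133} (2011), 969--1005.

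\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem[KR00]{KR00}
E.~Kirchberg and M.~R{\o}rdam, Non-simple purely infinite $C^*$-algebras, \emph{Amer. J. Math.} \textbf{122} (2000), 637--666.

\bibitem[Mor69]{Mor69}
J.~A. Morrow, The tangent bundle of the long line, \emph{Proc. Amer. Math. Soc.} \textbf{23} (1969), 458.

\bibitem[Ped87]{Ped87}
G.~K. Pedersen, Unitary extensions and polar decompositions in a $C^*$-algebra, \emph{J. Operator Theory} \textbf{17} (1987), 357--364.

\bibitem[PTV25]{PTV25}
F.~Perera, H.~Thiel, and E.~Vilalta, Extensions of pure $C^*$-algebras, arXiv:2506.10529.

\bibitem[Phi89]{Phi89}
N.~C. Phillips, Representable $K$-theory for $\sigma$-$C^*$-algebras, \emph{$K$-Theory} \textbf{3} (1989), 441--478.

\bibitem[Rie87]{Rie87}
M.~A. Rieffel, The homotopy groups of the unitary groups of non-commutative tori, \emph{J. Operator Theory} \textbf{17} (1987), 237--254.

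\bibitem[R{\o}r88]{Ror88}
M.~R{\o}rdam, Advances in the theory of unitary rank and regular approximation, \emph{Ann. of Math. (2)} \textbf{128} (1988), 153--172.

\bibitem[R{\o}r92]{Ror92}
M.~R{\o}rdam, On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II, \emph{J. Funct. Anal.} \textbf{107} (1992), 255--269.

\bibitem[SV26]{SV26}
A.~Seth and E.~Vilalta, Continuous functions over a pure $C^*$-algebra, arXiv:2602.14809.

\bibitem[Suz17]{Suz17}
Y.~Suzuki, Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras, \emph{Amer. J. Math.} \textbf{139} (2017), 681--705.

\bibitem[TV23]{TV23}
H.~Thiel and E.~Vilalta, The Global Glimm Property, \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 4713--4744.

\end{thebibliography}

\end{document}
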